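# A universal bound on the beyond-mean-field energy of confined Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the beyond-mean-field energy of a weakly interacting Bose gas in an arbitrary external potential. For every density profile, and at every point of a dimensional crossover, this energy is at most 1.0007 times its value in the local-density approximation. No constant below 1 is possible. The energy lies strictly below the local-density value for the Gaussian profile of any harmonic trap, with one, two or three confined directions and any anisotropy. The same holds for every nonuniform profile whose density varies by at most a factor of ten. The proof combines an explicit squeezed trial state with an inequality for closed Brownian paths. The trial state also reproduces the known leading gradient correction exactly.

---

*Introduction.* Quantum droplets of dipolar atoms [1] and of Bose-Bose mixtures [2] owe their stability to the Lee-Huang-Yang (LHY) energy [3,4]. That energy is known for a uniform gas, whereas droplets and tightly trapped clouds vary on the scale of the healing length. It is nevertheless usually evaluated in the local-density approximation (LDA), with an error that is not controlled.

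Ilg *et al.* [5] and Zin *et al.* [6] went beyond the LDA by solving the crossover to two and one dimensions in a periodic box, where the density stays uniform. Reference [5] also treated a Gaussian profile in an isotropic waveguide numerically and observed that the energy falls below the LDA. That result has been applied to droplets [7], and harmonic confinement to a plane has been studied numerically [8]. For slowly varying profiles, Braaten and Nieto found a negative gradient correction, but their expansion breaks down at fourth order [9]. The Bogoliubov description of trapped gases has been justified in the Gross-Pitaevskii regime [10,11]. We know of no published inequality between the LHY energy and its LDA for a general profile, comparable to the universal bounds available for electrons [12,13].

Here we derive such an inequality, with a constant that is optimal to within 0.07%. It requires no symmetry of the trap and no separation between the healing length and the confinement length. We then prove the strict inequality observed in Ref. [5] and extend it to all harmonic traps.

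We use units with $\hbar^2/2m=1$. For a scattering length $a_s>0$ and a bounded positive density $n(\mathbf r)$, let
$$U=8\pi a_s n=\phi^2,\qquad u=\sup U,\qquad h=-\Delta+\frac{\Delta\phi}{\phi}.$$
The beyond-mean-field energy is the renormalized Bogoliubov zero-point energy
$$E=\frac12\operatorname{Tr}\Big[\big(h^{1/2}(h+2U)h^{1/2}\big)^{1/2}-h-U\Big]+\frac14\int U^2\int\frac{d^3p}{(2\pi)^3p^2}.\tag{1}$$
We regularize Eq. (1) on a lattice [14], as specified in the Supplemental Material. If the profile is constant or periodic along some directions, energies are taken per unit length, area or volume.

Equation (1) covers a one-component gas in any trap $V$, because the Gross-Pitaevskii equation gives $h=-\Delta+V+U-\mu$. With a Gaussian $\phi$ it is the harmonic model of Ref. [5]. Its LDA is
$$E_{\rm LDA}=\frac{2\sqrt2}{15\pi^2}\int U^{5/2}.\tag{2}$$

*Arbitrary confinement.* Our main result is that, for every profile,
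$$\boxed{\,E\le(1+\delta)\,E_{\rm LDA}-\mathcal G,\qquad \delta=\frac{\pi}{3200\sqrt2}<7\times10^{-4}.\,}\tag{3}$$
The last term is a nonnegative measure of the inhomogeneity,
$$\mathcal G=\frac1{10}\iint\big[U(\mathbf r)-U(\mathbf r')\big]^2\big[U(\mathbf r)+U(\mathbf r')\big]\,Y(\mathbf r-\mathbf r')^2,\tag{4}$$
where $Y_k(\mathbf r)=e^{-kr}/4\pi r$ and $Y=Y_{\sqrt{2u}}$. A uniform gas has $E=E_{\rm LDA}$. The best constant $C$ in $E\le CE_{\rm LDA}$ therefore satisfies $1\le C<1.0007$.

The trial state behind Eq. (3) is built from the operator
$$D=\phi^{-1}(-\Delta)\,\phi^{-1},$$
which generalizes the ratio $p^2/U$ of the uniform gas. We squeeze each eigenmode of $D$ by a factor $S(D)$. The occupation of the mode and its energy function are
$$\gamma=\frac{(1-S)^2}{4S},\qquad \varepsilon=D\gamma-\frac{1-S}{2}.\tag{5}$$
The first term of Eq. (1), which we call $E_B$, then obeys
$$E_B\le\operatorname{Tr}U\varepsilon(D)+\mathcal T,\qquad \mathcal T=\frac12\operatorname{Tr}\frac{\Delta U}{U}\gamma(D).\tag{6}$$

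For the choices of $S$ used below, a path integral bounds the first term of Eq. (6) by a local functional. The second term is nonpositive whenever $D\gamma(D)$ is nonincreasing. The Bogoliubov choice $S_0=\sqrt{D/(D+2)}$ violates this condition only for the phonons with $D<\sqrt2-1$. We restore the condition by changing their occupation. This is the only source of $\delta$, which is small because phonons carry little of the LHY energy.

*Removing the prefactor.* Keeping $S=S_0$ gives a second bound, valid for smooth profiles with $\int|\nabla U|^2/\sqrt U<\infty$:
$$E\le E_{\rm LDA}-\mathcal G-c_+\iint\nabla U(\mathbf r)\!\cdot\!\nabla U(\mathbf r')\,Y(\mathbf r-\mathbf r')^2+c_-\int\frac{|\nabla U|^2}{\sqrt U},\tag{7}$$
$$c_+=\frac{\pi+4}{16\pi}\approx0.1421,\qquad c_-=\frac{\sqrt2-1}{24\pi^{3/2}\sqrt e}\approx1.880\times10^{-3}.$$
The same trial state yields
$$E\le E_{\rm LDA}-\mathcal G\qquad\text{if }\ \inf U\ge u/10,\tag{8}$$
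however large the gradients are. This applies to lattice potentials of any shape and period, as long as the density contrast is at most ten.

As a check, we expand Eq. (6) with $S=S_0$ for a slowly varying profile. In ordinary units the correction to the LDA is
$$-\frac{17\hbar^2a_s^{3/2}}{36\sqrt\pi\,m}\int\frac{|\nabla n|^2}{\sqrt n}.\tag{9}$$
Its variation is exactly the gradient term in Eq. (2) of Ref. [9], which was obtained there from Feynman diagrams.

*Harmonic confinement.* Let $U=u\exp(-\sum_{i=1}^dx_i^2/l_i^2)$ with $d=1,2$ or $3$ and arbitrary $l_i$, and let $l=\min_i l_i$. Gaussian integration gives
$$\frac{\mathcal G}{E_{\rm LDA}}\ge\frac{0.0124}{ul^2+0.6}.\tag{10}$$
For $ul^2\le15$ the right side exceeds $7.9\times10^{-4}>\delta$, so Eq. (3) gives $E<E_{\rm LDA}$. For $ul^2\ge15$ we find
$$c_+\iint\nabla U\cdot\nabla U\,Y^2\ge1.92\times10^{-3}\int\frac{|\nabla U|^2}{\sqrt U},\tag{11}$$
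which exceeds the last term of Eq. (7). Hence
$$E<E_{\rm LDA}\quad\text{for all }d,\ l_i\text{ and }u>0.\tag{12}$$
In the isotropic waveguide of Ref. [5], $ul_\perp^2=8\kappa$ with $\kappa=n_{\rm 1D}a_s$. The energy of a length $L$ thus satisfies
$$E^h_{\rm 1D}<\frac{512}{75\pi}\,\kappa^{5/2}\,\frac{\hbar\omega_\perp L}{l_\perp}$$
along the entire crossover.

*Conclusion.* Corrections to the LDA can never raise the LHY energy by more than 0.07%, and for Gaussian profiles they always lower it.

Since the profile in Eq. (3) is arbitrary, the bound also applies to self-bound droplets. For an equal-mass mixture near collapse, with both components in one spatial mode, the fluctuation energy is Eq. (1) with $U=g_{11}n_1+g_{22}n_2$ [4,5]. In the LDA the droplet functional has the form $\int(|\nabla\psi|^2-B\psi^4+C'\psi^5)$. Rescaling shows that the atom number above which its minimum is negative is proportional to $C'B^{-5/2}$. Replacing the LDA term by the full energy (1) can therefore raise this threshold by at most the factor $1+\delta$.

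Our results are upper bounds on the Bogoliubov energy for contact interactions, and they do not cover dipolar gases. We expect that Eq. (3) holds with $\delta=0$ for every profile, but we have not proved this.

## Supplemental Material

### REGULARIZATION AND TRIAL STATE

We sample $U$ on a finite periodic cubic lattice of spacing $\ell$. Here $\Delta$ is the nearest-neighbor Laplacian, and the momentum integral in Eq. (1) runs over the Brillouin zone with the lattice dispersion. The energy $E$ is defined by taking the volume to infinity and then $\ell\to0$, with upper limits understood if necessary. We assume that $U$ is continuous, with enough decay that the lattice sums in our bounds converge to the corresponding integrals. Equations (7) and (8) also use continuous first derivatives.

For any matrix $S>0$, the Cauchy-Schwarz inequality for traces gives the standard fidelity bound [15]
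$$\big\|h^{1/2}(h+2U)^{1/2}\big\|_1\le\tfrac12\operatorname{Tr}\big[hS^{-1}+(h+2U)S\big].$$
The left side is the trace of the square root in Eq. (1), so
$$E_B\le\operatorname{Tr}h\gamma-\tfrac12\operatorname{Tr}U(1-S),\qquad\gamma=\tfrac14(S+S^{-1}-2)\ge0.\tag{S1}$$
Adding a constant $\Omega>0$ to $h$ only raises this bound. We therefore set $K=-\Delta+\Omega$ and $D=\phi^{-1}K\phi^{-1}>0$. In the final bounds we let $\Omega\to0$ after the volume has gone to infinity.

For real $\xi$, summation by parts over the bonds $\langle xy\rangle$ gives
$$\langle\phi\xi,h\phi\xi\rangle=\ell^{-2}\sum_{\langle xy\rangle}\phi_x\phi_y(\xi_x-\xi_y)^2,$$
$$\langle U\xi,-\Delta\xi\rangle+\tfrac12\sum_x(\Delta U)_x\xi_x^2=\ell^{-2}\sum_{\langle xy\rangle}\frac{U_x+U_y}{2}(\xi_x-\xi_y)^2 .$$
Since $2\phi_x\phi_y\le U_x+U_y$, we obtain the operator inequality
$$h+\Omega\le\tfrac12(UD+DU)+\frac{\Delta U}{2U}.$$
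Inserting it into Eq. (S1) with $S=S(D)$ proves Eq. (6).

At fixed $D$, the function $\varepsilon$ is smallest for $S=S_0$:
$$\varepsilon=e(D)+\frac{(D+2)(S-S_0)^2}{4S},\tag{S2}$$
$$e(D)=\tfrac12\big(\sqrt{D^2+2D}-D-1\big)=-\frac14\Big\langle\frac1{D+s}\Big\rangle .$$
The brackets denote the semicircle average $\langle F\rangle=\frac2\pi\int_0^2ds\,\sqrt{s(2-s)}\,F(s)$. We will need
$$\langle s\rangle=1,\qquad\langle s^{1/2}\rangle=\frac{32\sqrt2}{15\pi},\qquad\langle s^{-1/2}\rangle=\frac{8\sqrt2}{3\pi}.$$

**Sign of the gradient term**

We show that $\mathcal T\le0$ if $b(D)=D\gamma(D)$ is nonincreasing. Put $X=\phi K^{-1/2}$, so that $XX^\dagger=D^{-1}$ and $X^\dagger X=K^{-1/2}UK^{-1/2}\equiv T$. Then $\gamma(D)=X\,b(T^{-1})X^\dagger$.

Let $\tau_j$ be the six nearest-neighbor translations. They commute with $K$, and $\Delta U=\ell^{-2}\sum_j(\tau_jU\tau_j^\dagger-U)$. Therefore
$$\mathcal T=\frac1{2\ell^2}\sum_j\operatorname{Tr}\big[(\tau_jT\tau_j^\dagger-T)\,b(T^{-1})\big].\tag{S3}$$
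The eigenvalues of $T$ and $b(T^{-1})$ are ordered in the same way. By von Neumann's trace inequality, unitary conjugation of $T$ cannot increase the trace of their product. Every term in Eq. (S3) is thus nonpositive.

### CLOSED PATHS

Semiclassical bounds are often obtained by applying Jensen's inequality to closed paths [16]. Our trace contains an extra weight $U^2$, which requires a different inequality.

Let $\rho(ds)$ be a finite signed measure on $[0,2]$ with total mass one. Define $F(z)=\int\rho(ds)e^{-sz}$ and suppose that, for all $z\ge0$,
$$w(z)\equiv-3F'-zF''=\int\rho(ds)\,s(3-sz)e^{-sz}\ge\tfrac{12}5e^{-2z}.\tag{S4}$$
We prove that if $\varepsilon(D)\le-\frac14\int\rho(ds)/(D+s)$, then in the continuum limit
$$\operatorname{Tr}U\varepsilon(D)+\text{counterterm}\le\frac1{16\pi}\int\rho(ds)\sqrt s\int U^{5/2}-\mathcal G.\tag{S5}$$

**Feynman-Kac representation**

Let $p_t=(e^{-tK})_{xx}$. Write $\mathbb E$ for the average over closed random walks $\omega$ of duration $t$ that start at the origin, and define $\overline A_x=t^{-1}\int_0^tA(x+\omega_\tau)\,d\tau$. Then
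$$(K+sU)^{-1}_{xx}=\int_0^\infty dt\,p_t\,\mathbb E\,e^{-st\overline U_x}.\tag{S6}$$
After summation over $x$, the measure on paths is invariant under cyclic shifts of time. A factor evaluated at the starting point can therefore be replaced by its path average, and conversely. Using $(D+s)^{-1}=\phi(K+sU)^{-1}\phi$, we get
$$\operatorname{Tr}U\!\int\!\frac{\rho(ds)}{D+s}=\int_0^\infty dt\,p_t\,\mathbb E\sum_x\overline{U^2}_x\,F(t\overline U_x).\tag{S7}$$
Cutting a closed path at two times also gives
$$\int_0^\infty dt\,t\,p_t\,e^{-k^2t}\,\mathbb E\sum_x\overline A_x\overline B_x=\sum_{x,y}A_xB_y\big[(K+k^2)^{-1}_{xy}\big]^2 .\tag{S8}$$
The right side tends to $\iint A(\mathbf r)B(\mathbf r')Y_k(\mathbf r-\mathbf r')^2$.

**Inequality for a single path**

Fix $t$ and set
$$\beta=\tfrac45e^{-2tu},\qquad\tilde F(z)=F(z)+\beta z,\qquad\chi=2\tilde F+z\tilde F'.$$
On $[0,tu]$, Eq. (S4) gives $\chi'=3\beta-w\le0$. Since $(z^3\tilde F')'=z^2\chi'$, we also have $\tilde F'\le0$ there.

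For $z,z_0\in[0,tu]$, consider
$$R(z)=z^2\big[\tilde F(z_0)-\tilde F(z)\big]+z_0^2\tilde F'(z_0)(z-z_0).$$
It vanishes at $z=z_0$, and its derivative
$$R'(z)=z\big[\chi(z_0)-\chi(z)\big]-z_0\tilde F'(z_0)(z-z_0)$$
has the sign of $z-z_0$. Hence $R\ge0$.

We now put $z=tU$ and $z_0=t\overline U$, and average along the path. The term linear in $z-z_0$ drops out, leaving
$$\overline{U^2}\,F(t\overline U)\ge\overline{U^2F(tU)}+\beta t\big(\overline{U^3}-\overline U\;\overline{U^2}\big).\tag{S9}$$

Insert this into Eq. (S7). The first term tends to $\int d^3r\int\frac{d^3p}{(2\pi)^3}\int\rho(ds)\,U^2/(p^2+sU)$, which combines with the counterterm through
$$\int\frac{d^3p}{(2\pi)^3}\Big[\frac1{p^2}-\frac1{p^2+sU}\Big]=\frac{\sqrt{sU}}{4\pi}.$$
By Eq. (S8), the second term tends to $\frac45\iint U(\mathbf r)^2[U(\mathbf r)-U(\mathbf r')]Y^2=4\mathcal G$. Multiplying by $-\frac14$ proves Eq. (S5).

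For the semicircle measure, integration by parts in $s$ gives
$$w_0(z)=\frac2\pi\int_0^2ds\,\frac{s^{3/2}}{\sqrt{2-s}}\,e^{-sz},\qquad w_0(0)=3.\tag{S10}$$
Thus $w_0\ge3e^{-2z}$, and the right side of Eq. (S5) equals $E_{\rm LDA}-\mathcal G$.

### ARBITRARY CONFINEMENT

For $D\ge2/3$ we take $S=S_0$. In this range $S_0\ge1/2$, and
$$D\gamma=\frac{S_0(1-S_0)}{2(1+S_0)}$$
decreases from the value $1/12$. For $D\le2/3$ we choose $S$ so that $D\gamma=1/12$:
$$D=\frac{v(v+2)}{12},\qquad S=\frac v{v+2},\qquad0<v\le2 .$$
Then $D\gamma$ is nonincreasing, so $\mathcal T\le0$.

**Cost of the modified phonons**

With $Q=v^2+2v+24$, we have $D+2=Q/12$ and
$$S_0^2-S^2=\frac{4v(1-v)(2-v)}{Q(v+2)^2}.$$
Equation (S2) becomes
$$\varepsilon-e=\frac{(1-v)^2(2-v)^2}{3(v+2)\big[(v+2)^{3/2}+\sqrt{vQ}\big]^2}.$$
The square bracket is at least $2\sqrt2(1+3v/4)+\sqrt{24v}=2\sqrt2(1+x)^2$, where $x=\sqrt{3v}/2$. The inequality of arithmetic and geometric means gives $(1+x)^4\ge256x/27$. With $\sigma=1/16$, it follows that
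$$D(D+\sigma)(\varepsilon-e)\le\frac{M(v)}{16384\sqrt3},\qquad M=\sqrt v\,(v+\tfrac12)(v+\tfrac32)(1-v)^2(2-v)^2 .$$

On $[1,2]$ we have $(1-v)^2(2-v)^2\le1/16$, so $M<0.78$.

On $[0,1]$ we have $(v+\frac32)(2-v)\le49/16$, and the remaining factor $P=\sqrt v(v+\frac12)(1-v)^2(2-v)$ is log-concave. Its logarithmic derivative is $2/21$ at $v=1/4$ and $-9/10$ at $v=1/3$. The maximum lies between these points, so
$$P\le P(\tfrac14)\,e^{1/126}=\tfrac{189}{512}\,e^{1/126}<0.38 .$$

Thus $M<1.17$ throughout, and for all $D>0$
$$\varepsilon(D)\le e(D)+\frac1{24000\,D(D+\sigma)}=-\frac14\int\frac{\rho(ds)}{D+s}.\tag{S11}$$
Here $\rho$ is the semicircle measure plus a point mass $1/375$ at $s=\sigma$ and a point mass $-1/375$ at $s=0$.

**Verification of the path condition**

For this measure, with $y=\sigma z$,
$$w(z)=w_0(z)+\frac{(3-y)e^{-y}}{6000}.$$
Split the integral (S10) at $s=\sigma$. By Jensen's inequality, the part with $s<\sigma$ is at least
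$$\frac{\sqrt2}{\pi}\int_0^\sigma s^{3/2}e^{-sz}ds\ge\frac{2\sqrt2}{5\pi}\sigma^{5/2}e^{-5y/7}>\frac{e^{-5y/7}}{6000}.$$
Because $e^{2y/7}\ge y-3$, this compensates the added term wherever that term is negative. The part with $s>\sigma$ has total weight above $2.99$ and is therefore at least $2.99\,e^{-2z}$. Hence Eq. (S4) holds.

Finally,
$$\int\rho(ds)\sqrt s=\langle s^{1/2}\rangle+\frac1{1500}=(1+\delta)\langle s^{1/2}\rangle .$$
Equations (6) and (S5) now prove Eq. (3).

### BOUNDS WITHOUT THE PREFACTOR

Take $S=S_0$. By Eqs. (S5) and (S10), $E\le E_{\rm LDA}-\mathcal G+\mathcal T$, where $\mathcal T$ now denotes the upper limit of the lattice expression.

We have $\gamma=e'(D)=\frac14\langle(D+s)^{-2}\rangle$ and $\phi^{-1}(D+s)^{-2}\phi^{-1}=-\partial_s(K+sU)^{-1}$. Apply Eq. (S6), replace $\Delta U$ by its path average $\Delta\overline U$, and sum by parts. This gives
$$\mathcal T=-\frac1{8\ell^2}\int_0^\infty dt\,p_t\,\mathbb E\sum_{\langle xy\rangle}(\overline U_x-\overline U_y)\big[f(t\overline U_x)-f(t\overline U_y)\big],\tag{S12}$$
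with $f(z)=z\langle e^{-sz}\rangle$. A lower bound on $f'$ over $[0,tu]$ therefore gives an upper bound on $\mathcal T$.

Integration by parts in $s$ yields
$$f'(z)=\int_0^2ds\,\nu(s)e^{-sz},\qquad\nu(s)=\frac2\pi(s-1)\sqrt{\frac s{2-s}},$$
and elementary integration gives
$$\int_1^2\nu\,ds=\frac12+\frac2\pi=8c_+,\qquad J\equiv\int_0^1\frac{|\nu|}{\sqrt s}\,ds=\frac{4(2-\sqrt2)}{3\pi}.$$
The part of $f'$ from $s>1$ is at least $8c_+e^{-2tu}$. By Eq. (S8), its contribution to $\mathcal T$ is at most $-c_+\iint\nabla U\cdot\nabla U\,Y^2$. We bound the part from $s<1$ in two ways.

**General profiles**

Use $e^{-sz}\le2e^{-1/2}/(1+2sz)$. The resulting bond terms in Eq. (S12) are positive multiples of
$$(a-b)\big[\ln(1+ca)-\ln(1+cb)\big],\qquad a=\overline U_x,\quad b=\overline U_y,\quad c=2st .$$
This expression is a symmetrized relative entropy, so it is jointly convex in $(a,b)$. Since $\overline U$ is an average of translates of $U$, Jensen's inequality allows us to replace $\overline U$ by $U$. In the continuum the contribution to $\mathcal T$ is then at most
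$$\frac{2e^{-1/2}}8\int_0^1ds\,|\nu|\int_0^\infty\frac{t\,dt}{(4\pi t)^{3/2}}\int\frac{|\nabla U|^2}{1+2stU}=c_-\int\frac{|\nabla U|^2}{\sqrt U}.$$
This proves Eq. (7).

**Bounded contrast**

If $U\ge u/10$, use $e^{-st\overline U}\le e^{-stu/10}$ and Eq. (S8). The Fourier transform of $Y_k^2$ is
$$\Pi_k(q)=\frac{\arctan(q/2k)}{4\pi q},\tag{S13}$$
and $k\,\Pi_k(q)$ increases with $k$. Therefore $\Pi_{\sqrt{su/10}}\le\sqrt{20/s}\;\Pi_{\sqrt{2u}}$, which gives
$$\mathcal T\le-\tfrac18\big(8c_+-\sqrt{20}\,J\big)\iint\nabla U\cdot\nabla U\,Y^2 .$$
The double integral is nonnegative, and $8c_+>1.13>1.12>\sqrt{20}\,J$. This proves Eq. (8).

**Gradient expansion**

This expansion serves only as a check and is not used in the proofs. For slowly varying $U$, the mean variance of $U$ along a closed path is $t|\nabla U|^2/6$. With $y=stU$,
$$\mathbb E\Big[\overline{U^2}e^{-st\overline U}-\overline{U^2e^{-stU}}\Big]\simeq\frac t6|\nabla U|^2\Big(2y-\frac{y^2}2\Big)e^{-y}.$$
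In Eq. (S12) we use $f'=\langle(1-y)e^{-y}\rangle$. After integration over $t$, the two terms of Eq. (6) differ from the LDA by
$$-\Big(\frac5{96}+\frac18\Big)\frac{\sqrt\pi\,\langle s^{-1/2}\rangle}{2(4\pi)^{3/2}}\int\frac{|\nabla U|^2}{\sqrt U}=-\frac{17\sqrt2}{576\pi^2}\int\frac{|\nabla U|^2}{\sqrt U},$$
which is Eq. (9).

### HARMONIC CONFINEMENT

Let $x_1$ be the most tightly confined direction. For a Gaussian,
$$\int d^3r'\,U(\mathbf r')^2U(\mathbf r'+\mathbf r)=e^{-\frac23\sum_ix_i^2/l_i^2}\int U^3 .$$
Denote by $\langle\cdot\rangle_Y$ the average with the normalized weight $8\pi\sqrt{2u}\,Y^2$. The variable $Z=2x_1^2/3l^2$ has $\langle Z\rangle_Y=1/(18ul^2)$ and $\langle Z^2\rangle_Y=1/(30u^2l^4)$. From $1-e^{-Z}\ge Z/(1+Z)$ and the Cauchy-Schwarz inequality,
$$\mathcal G\ge\frac{\int U^3}{40\pi\sqrt{2u}}\;\frac{\langle Z\rangle_Y^2}{\langle Z\rangle_Y+\langle Z^2\rangle_Y}=\frac{\int U^3}{40\pi\sqrt{2u}}\;\frac1{18(ul^2+0.6)}.$$
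Using $\int U^3=\sqrt u\,(5/6)^{d/2}\int U^{5/2}$ and $d\le3$, we obtain Eq. (10), since $\frac{\pi}{192}(5/6)^{3/2}>0.0124$.

For Eq. (11), the bound $\arctan x\ge x-x^3/3$ in Eq. (S13) gives
$$\iint\nabla U\cdot\nabla U\,Y^2\ge\frac1{8\pi\sqrt{2u}}\Big[\int|\nabla U|^2-\frac1{24u}\int(\Delta U)^2\Big].$$
The remaining Gaussian integrals satisfy
$$\frac{\int(\Delta U)^2}{\int|\nabla U|^2}=\sum_il_i^{-2}+\frac{2\sum_il_i^{-4}}{\sum_il_i^{-2}}\le\frac5{l^2},\qquad\int\frac{|\nabla U|^2}{\sqrt u}=\Big(\frac34\Big)^{1+d/2}\int\frac{|\nabla U|^2}{\sqrt U}.$$
For $ul^2\ge15$, the left side of Eq. (11) is therefore at least $\int|\nabla U|^2/\sqrt U$ times
$$\frac{c_+}{8\pi\sqrt2}\cdot\frac{71}{72}\cdot\Big(\frac34\Big)^{5/2}>1.92\times10^{-3}>c_- .$$
This completes the proof of Eq. (12).
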